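\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}
\newcommand{\cost}{\mathrm{cost}}

\title{Short proofs for Nash equilibria in Voronoi games on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Voronoi game on a graph with $n$ vertices, each of $k$ players occupies
a vertex and collects the vertices that are nearest to him. D\"urr and Thang
proved that it is $\mathcal{NP}$-complete to decide whether this game has a
pure Nash equilibrium. We give a short proof in which the vertices left
\emph{empty} by the players encode an independent set. It needs no weights,
its only gadget is a $4$-cycle, and it works for graphs of bounded degree. We
also derive their second theorem, the $O(\sqrt{kn})$ bound on the social cost
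discrepancy, from a single double count. For $k\le n/2$ the same count gives
$O(\sqrt{n/k})$, which matches their lower bound.
\end{abstract}

\section{Introduction}

Voronoi games model competition between facilities for customers who go to the
nearest one. On graphs they have been studied as two-player games with
alternating moves, where one asks who wins~\cite{TDU}, and as simultaneous
games with $k$ players, where one asks for the Nash equilibria. We consider
the second version, due to D\"urr and Thang~\cite{DT}, and return to two of
their questions:
\begin{itemize}
  \item How hard is it to decide whether an equilibrium exists?
  \item How far apart can the social costs of two equilibria be?
\end{itemize}

The main theorem of~\cite{DT} says that the first problem is
$\mathcal{NP}$-complete. Its proof, the only earlier one we know, introduces a
game with vertex weights and restricted strategy sets, simulates it by the
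ordinary game, and reduces \textsc{3-Partition} to it by balancing the weights
against a nine-vertex gadget. Etesami and Ba\c{s}ar~\cite{EB} follow the same
plan for the related competitive diffusion game. For the diffusion game Ito et
al.~\cite{Ito} also prove W[1]-hardness in the number of players, by a
reduction which, as we recall it, starts from \textsc{Independent Set}.

Our reduction uses almost as many players as vertices. A player who gains at
most $1$ would then profit from any two adjacent empty vertices. So as soon as
there is such a player, the empty vertices of an equilibrium form an
independent set, and a $4$-cycle suffices to guarantee that there is one. The
idea of adding a small graph that is unstable for a certain number of players
comes from~\cite{DT}. That the $4$-cycle is unstable for three players is a
special case of a theorem of Mavronicolas et al.~\cite{MMPS}; we check what we
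need directly.

For the second question, D\"urr and Thang bound the worst-case ratio between
$\Omega(\sqrt{n/k})$ and $O(\sqrt{kn})$. Their upper bound partitions a
Delaunay graph into stars and distinguishes several cases. We keep two of its
ingredients, namely moving the poorest player and summing distances along a
shortest path, and replace the rest by a double count. This closes the gap for
$k\le n/2$.

The only outside result our proofs use is the $\mathcal{NP}$-hardness of
\textsc{Independent Set} on cubic graphs.

\section{The game}

We use the definitions of~\cite{DT}.
\begin{itemize}
  \item An instance is an undirected graph $G(V,E)$ with $n=|V|$, together
    with a number $k<n$ of players. The shortest-path distance is written $d$;
    it is infinite between different components.
  \item A \emph{strategy profile} $f=(f_1,\ldots,f_k)\in V^k$ places each
    player on a vertex, with repetitions allowed. A vertex is \emph{occupied}
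    if it carries a player and \emph{empty} otherwise. We put
    $d(v,f)=\min_i d(v,f_i)$.
  \item Each vertex $v$ has value $1$, which is split equally among the
    players $i$ with $d(v,f_i)=d(v,f)$. The \emph{payoff} of a player is the
    sum of his shares.
\end{itemize}
A profile is a (pure) \emph{Nash equilibrium} if no player can strictly
increase his payoff by moving alone. The payoffs add up to $n$, so the poorest
player gains at most $n/k$. This has the following consequence.

\begin{lemma}\label{lem:poor}
Let $f$ be an equilibrium and $x$ a vertex. Then at most $n/k$ vertices $v$
satisfy $d(v,x)<d(v,f)$.
\end{lemma}
\begin{proof}
By moving to $x$, the poorest player would get each of these vertices entirely.
\end{proof}

\section{The gadget: a cycle of length four}

\begin{lemma}\label{lem:cycle}
Suppose that $G$ has no isolated vertex, that one of its components is a
$4$-cycle $C$, and that $n/k<7/6$. Then every equilibrium has at least four
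players on $C$, and one of them gains at most $1$.
\end{lemma}
\begin{proof}
Fix an equilibrium. Every component has at least $2>n/k$ vertices, so it
contains a player by Lemma~\ref{lem:poor}. Hence the payoffs of the players on
$C$ add up to exactly $4$, and it suffices to show that there are at least
four of these players.

Let $c_1,c_2,c_3,c_4$ be the vertices of $C$ in cyclic order. Consider a
player, located anywhere, who has at most two opponents on $C$. Up to symmetry
he is in one of the following situations.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l}
opponents on $C$ & he can choose & and get from $C$\\ \hline
none & $c_1$ & $4$\\
one or two, all on $c_1$ & $c_2$ & $2$\\
on $c_1$ and $c_2$ & $c_3$ & $1+\frac12$\\
on $c_1$ and $c_3$ & $c_1$ & $\frac12+\frac13+\frac13=\frac76$
\end{tabular}
\end{center}
So in the equilibrium such a player gains at least $7/6$. The poorest player
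gains less, hence $C$ carries at least three players.

Suppose it carries exactly three. Then each of them gains at least $7/6$. They
cannot be on distinct vertices, since the middle one would gain only $1$. So
two of them share a vertex, and by the table the third gains at least $2$.
Together they gain at least $\frac76+\frac76+2>4$, a contradiction.
\end{proof}

\section{Deciding existence is $\mathcal{NP}$-complete}

We reduce from the following problem: given a cubic (that is, $3$-regular)
graph $H$ on $N$ vertices and an integer $1\le t\le N$, does $H$ have an
independent set of size $t$? This problem is $\mathcal{NP}$-hard; see for
instance~\cite{Mohar}, where it appears in the complementary form of vertex
cover.

\begin{theorem}\label{thm:hard}
It is $\mathcal{NP}$-complete to decide, for a graph $G$ and a number $k$ of
players, whether the Voronoi game has a Nash equilibrium. This remains true
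for graphs of maximum degree $27$.
\end{theorem}
\begin{proof}
A profile can be verified in polynomial time by computing the payoffs after
each of the at most $kn$ possible moves. So the problem is in $\mathcal{NP}$.

Given $H$ and $t$, replace each vertex of $H$ by a clique on $7$ vertices, and
join two cliques completely whenever the corresponding vertices of $H$ are
adjacent. The resulting graph $G_0$ is regular of degree $6+3\cdot7=27$. An
independent set of $G_0$ takes at most one vertex from each clique, so $G_0$
has an independent set of size $t$ if and only if $H$ does. Let
\[
  G=\text{the disjoint union of $G_0$ and a $4$-cycle $C$},
  \qquad n=7N+4,\qquad k=n-t.
\]
Since $k\ge 6N+4$, we have $n/k<7/6$. We show that $G$ has an equilibrium for
$k$ players if and only if $G_0$ has an independent set of size $t$.

\medskip
\emph{From an equilibrium to an independent set.}
By Lemma~\ref{lem:cycle}, at most $k-4=7N-t$ players are on $G_0$, so at least
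$t$ vertices of $G_0$ are empty. By the same lemma, some player gains at most
$1$. If two empty vertices $x,y$ were adjacent, he could move to $x$ and get
all of $x$ and a positive share of $y$. Hence the empty vertices are
independent.

\medskip
\emph{From an independent set to an equilibrium.}
Let $S$ be an independent set of size $t$ in $G_0$, and put one player on each
of the $k$ vertices of $G$ outside $S$. The neighbors of a vertex of $G_0$ lie
in four cliques, so at most four of them are in $S$. Consider the player on a
vertex $u$ that has $j$ neighbors in $S$. Each vertex of $S$ is split among
its $27$ neighbors, so he gains $1+j/27$.

Let him move to a vertex $x\ne u$. Afterwards all empty vertices lie in
$S\cup\{u\}$. Thus every vertex of $G_0$ has at most $5$ empty and at least
$22$ occupied neighbors, and $C$ has at most one empty vertex. In particular
every empty vertex has an occupied neighbor, so our player collects only from
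$x$ and from the empty neighbors of $x$.
\begin{itemize}
  \item If $x\notin S$, he shares $x$ with another player. He gains at most
    $\frac12+\frac5{22}<1$ if $x$ is in $G_0$, and at most
    $\frac12+\frac13<1$ if $x$ is in $C$.
  \item If $x\in S$, then no neighbor of $x$ other than $u$ is empty. If $u$
    is not adjacent to $x$, he gains $1$. Otherwise $1\le j\le4$, and $u$ is
    now split among $28-j$ players. He gains
    $1+\frac1{28-j}\le1+\frac j{27}$, because
    $j(28-j)-27=(j-1)(27-j)\ge0$.
\end{itemize}
No move increases his payoff, so the profile is an equilibrium.
\end{proof}

The graph $G$ is disconnected, as the model of~\cite{DT} permits. We make no
claim here about the problem restricted to connected graphs.

\section{Social cost discrepancy}

In this section $G$ is connected, as in the corresponding theorem
of~\cite{DT}. The \emph{social cost} of a profile $f$ is
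$\cost(f)=\sum_{v\in V}d(v,f)$. The \emph{social cost discrepancy} is the
largest ratio $\cost(f)/\cost(g)$ between two equilibria $f$ and $g$. Our
bound does not need $g$ to be an equilibrium, so it also applies to the price
of anarchy.

\begin{theorem}\label{thm:cost}
Let $G$ be connected, let $f$ be an equilibrium and let $g$ be any profile.
Then
\[
  \frac{\cost(f)}{\cost(g)}\le 15\,\sqrt{\frac nk}\cdot\frac n{n-k}.
\]
In particular the social cost discrepancy is at most $30\sqrt{kn}$ for every
$k<n$, and at most $30\sqrt{n/k}$ for $k\le n/2$.
\end{theorem}
\begin{proof}
Put $m=n/k$ and $s=\lceil\sqrt{2m}\,\rceil\le\frac52\sqrt m$, and write
$B(v,r)=\{x: d(v,x)<r\}$. Give a vertex $x$ the weight $w(x)=m$ if it is
occupied in $g$, and $w(x)=d(x,g)$ otherwise. The total weight is at most
$n+\cost(g)$.

Every ball $B(c,s)$ has weight at least $m$. This is clear if it contains a
vertex occupied in $g$. If it does not, then $d(c,g)\ge s$, and the first $s$
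vertices of a shortest path from $c$ to $g$ lie in the ball and weigh at least
$s+(s-1)+\cdots+1\ge m$.

For a vertex $v$ let $q_v=\lfloor d(v,f)/(2s)\rfloor$. On a shortest path from
$v$ to $f$, take the $q_v$ vertices at distances $0,2s,\ldots,2s(q_v-1)$ from
$v$. The balls of radius $s$ around them are pairwise disjoint and lie in
$B(v,d(v,f))$, which therefore has weight at least $mq_v$. Summing over $v$
and applying Lemma~\ref{lem:poor}, we get
\[
  m\sum_{v}q_v
  \;\le\;\sum_v\ \sum_{x:\,d(v,x)<d(v,f)}w(x)
  \;=\;\sum_x w(x)\,\bigl|\{v: d(v,x)<d(v,f)\}\bigr|
  \;\le\; m\bigl(n+\cost(g)\bigr).
\]
Since $d(v,f)<2s(q_v+1)$, it follows that
$\cost(f)\le 2s\bigl(2n+\cost(g)\bigr)$. At least $n-k$ vertices are empty in
$g$, so $\cost(g)\ge n-k$, and
\[
  \frac{\cost(f)}{\cost(g)}
  \le 2s\Bigl(\frac{2n}{n-k}+1\Bigr)
  \le \frac{6sn}{n-k}
  \le 15\sqrt m\cdot\frac n{n-k}.
\]
Finally $n/(n-k)=1+k/(n-k)$ is always at most $2k$, and it is at most $2$ when
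$k\le n/2$.
\end{proof}

The examples of~\cite{DT} with discrepancy $\Omega(\sqrt{n/k})$ have
$k\le n/2$, so in this range the order of the bound cannot be improved.

\end{document}
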